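\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title[A short proof of the $L^p$-bounds on graded Lie groups]{A short proof of the $L^p$-bounds for pseudo-differential operators on graded Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cardona, Delgado and Ruzhansky which carries Fefferman's $L^p$, $H^1$-$L^1$ and $L^\infty$-$BMO$ estimates over to graded Lie groups. The symbol is never decomposed and its kernel is never estimated. Instead, the endpoint bounds are deduced from the $L^2$-theory by expanding a monomial along the group law. One computation covers the whole range $0\leq\delta\leq\rho\leq 1$, $\delta\neq 1$.
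\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A pseudo-differential operator of order zero and type $(\rho,\delta)$ with $\rho<1$ need not be bounded on $L^p$ when $p\neq 2$. The exact loss of derivatives on $\mathbb{R}^n$ was determined by C. Fefferman \cite{F73}. This paper concerns the corresponding result on graded Lie groups, in the calculus of Fischer and Ruzhansky \cite{FR}, and its aim is to show that little more than the $L^2$-theory is needed to prove it. We begin with the Euclidean statement.

\begin{theorem}[Fefferman]\label{FT}
Let $0\leq\delta<\rho<1$ and $\sigma\in S^{-m}_{\rho,\delta}(\mathbb{R}^n\times\mathbb{R}^n)$.
\begin{itemize}
\item[(a)] For $m=n(1-\rho)/2$, the operator $\sigma(x,D)$ is bounded from $L^\infty$ to $BMO$ and from $H^1$ to $L^1$.
\item[(b)] For $1<p<\infty$ and $m\geq n(1-\rho)|\frac1p-\frac12|$, it is bounded on $L^p$.
\end{itemize}
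\end{theorem}

Oscillating multipliers show that these orders cannot be improved. The case $\delta=\rho$ is due to Wang and Li \cite{WL}, and for $\rho=\delta=0$ see Coifman and Meyer \cite{CM}. Versions for compact Lie groups are in \cite{DR,CR}. The theorem that we reprove is the main result of Cardona, Delgado and Ruzhansky \cite[Theorem 1.2]{CDR}.

\begin{theorem}\label{Main}
Let $G$ be a graded Lie group with homogeneous dimension $Q$, and let $0\leq\delta\leq\rho\leq1$, $\delta\neq1$. Suppose that $A=\Op(\sigma)$ with $\sigma\in S^{-m}_{\rho,\delta}(G\times\widehat{G})$.
\begin{itemize}
\item[(a)] For $m=Q(1-\rho)/2$, the operator $A$ is bounded from $L^\infty(G)$ to $BMO(G)$, from $H^1(G)$ to $L^1(G)$, and on $L^p(G)$ for every $1<p<\infty$.
\item[(b)] For $1<p<\infty$ and $m\geq m_p:=Q(1-\rho)|\frac1p-\frac12|$, it is bounded on $L^p(G)$.
\end{itemize}
\end{theorem}

Let us describe the proof and compare it with the existing ones.

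\begin{itemize}
\item The group law is polynomial, so expanding $x^\gamma=(y\cdot y^{-1}x)^\gamma$ gives a finite identity with no remainder,
\[
x^\gamma Ab=\sum_{[\alpha]+[\beta]=[\gamma]}c^\gamma_{\alpha\beta}\Op(\Delta^\alpha\sigma)(x^\beta b).
\]
Suppose that $b$ lives in the ball of radius $r\leq1$ about the identity and has enough vanishing moments. Then an operator of order $-s$ reduces its $L^2$-norm by a factor $r^s$, and the identity gives $\|x^\gamma Ab\|_2\lesssim r^{m+\rho[\gamma]}\|b\|_2$. The Cauchy--Schwarz inequality turns this into $\|Ab\|_1\lesssim r^{m+\rho Q/2}\|b\|_2$. For $m=Q(1-\rho)/2$ this is the $H^1$-$L^1$ estimate.

\item The proof in \cite[Section 4]{CDR} follows Fefferman's scheme. The symbol is split in two according to the radius of a ball, and then into dyadic spectral pieces. One controls the seminorms of the pieces, bounds the pieces on $L^\infty$ by the Plancherel theorem on $\widehat{G}$, and finishes with a mean value theorem for one part and a commutator with a cut-off function for the other. None of these steps occurs below. Our only dyadic sum is in Lemma \ref{Moments}, a classical fact about atoms in which no operator appears.

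\item Another route, due to \'Alvarez and Hounie \cite{AH}, passes through H\"ormander-type conditions on the kernel. It has recently been used by Cardona, Yeghoyan and Ruzhansky \cite{CYR} to simplify the proofs on compact Lie groups; see also \cite{CDM}. It gives the weak type $(1,1)$ as well, which is not part of Theorem \ref{Main} and which we do not consider. However, the arguments of \cite{AH,CYR} still decompose the symbol in frequency, and they require $\rho>0$. Here $\rho=0$, $\rho=1$ and $\rho=\delta$ need no separate treatment.

\item From the theory of pseudo-differential operators we take only the basic calculus and the $L^2$-theorem of \cite{FR}, stated in Theorem \ref{Calculus}. The proof in \cite{CDR} starts from the same theory. No result of \cite{CDR} is used, and neither is the $H^1$-$BMO$ duality theorem.
\end{itemize}

Several ingredients are classical. Bounding the image of an atom through weighted $L^2$-norms is the method of molecules of Coifman and Weiss \cite{CW} and Taibleson and Weiss \cite{TW}. Their treatment of Fourier multipliers by the Leibniz rule and the Plancherel theorem is the closest ancestor of Lemma \ref{Key}. For Hardy space estimates of oscillating multipliers see Miyachi \cite{Mi}, and for multipliers on graded groups see Hong, Hu and Ruzhansky \cite{HHR}. The radius $r^\rho$ comes from Fefferman \cite{F70}, and molecules adapted to strongly singular operators were used by \'Alvarez and Milman \cite{AM}. Describing an operator by the Sobolev bounds of its iterated commutators is an idea of Beals \cite{Be}. The passage from the endpoint to $L^p$ is the interpolation argument of Fefferman and Stein \cite{FS}, also invoked in \cite{CDR}; we write it out on $G$. Our contribution is the observation that the identity above, together with the negative Sobolev norms of atoms, gives the molecular estimate at the critical order directly, for symbols that depend on $x$ and on a non-commutative group.

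Section \ref{Prelim} fixes the notation and states the tools from harmonic analysis. Section \ref{Estimates} recalls the symbol classes and proves Theorem \ref{Main}.

\section{Preliminaries on graded Lie groups and their quantization}\label{Prelim}

Our references for this section are \cite{FoS} and \cite{FR}. We write $\|\cdot\|_p$ for the norm of $L^p(G)$. The constants implicit in $\lesssim$ never depend on the function being estimated, on a ball, or on a dilation parameter.

\subsection{Graded Lie groups}
Exponential coordinates adapted to the gradation identify $G$ with $\mathbb{R}^n$. The identity $e$ is then the origin, Lebesgue measure is a bi-invariant Haar measure, and the group law is polynomial. There are positive integer weights $\nu_1,\dots,\nu_n$ such that the dilations $D_tx=(t^{\nu_1}x_1,\dots,t^{\nu_n}x_n)$, $t>0$, are automorphisms, and $Q=\nu_1+\dots+\nu_n$. The monomial $q_\alpha(x)=x^\alpha$ is homogeneous of degree $[\alpha]=\sum_j\nu_j\alpha_j$. Since $(yz)^\gamma$ is a polynomial in $(y,z)$, homogeneous of degree $[\gamma]$, there are constants $c^\gamma_{\alpha\beta}$ with
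\begin{equation}\label{binomial}
(yz)^\gamma=\sum_{[\alpha]+[\beta]=[\gamma]}c^\gamma_{\alpha\beta}\,y^\beta z^\alpha,\qquad y,z\in G.
\end{equation}

Fix a homogeneous quasi-norm $|\cdot|$. It is continuous, positive off $e$, and satisfies $|x^{-1}|=|x|$, $|D_tx|=t|x|$ and $|xy|\leq\kappa(|x|+|y|)$ for some $\kappa\geq1$. The ball $B(x_0,r)=\{x:|x_0^{-1}x|<r\}$ has measure $r^Q|B(e,1)|$.

Throughout the paper, \emph{$N$ is a fixed common multiple of the weights with $N>Q/2$}. By homogeneity,
\begin{equation}\label{weights}
|x^\beta|\lesssim|x|^{[\beta]},\qquad |x|^N\lesssim\sum_{[\gamma]=N}|x^\gamma|,\qquad \int_G\Big(1+\frac{|x|}{R}\Big)^{-2N}dx\lesssim R^Q.
\end{equation}
We use the notation $f*g(x)=\int_G f(y)g(y^{-1}x)\,dy$ and $h_t=t^{-Q}h\circ D_{1/t}$. The Schwartz space $\mathscr{S}(G)$ is that of $\mathbb{R}^n$.

\subsection{The spaces $H^1$ and $BMO$, and interpolation}
An \emph{atom} for a ball $B$ is a function $a$ that vanishes outside $B$ and satisfies $\int a=0$ and $|a|\leq|B|^{-1}$. The space $H^1(G)$ consists of the sums $\sum_jc_ja_j$ of atoms with $\sum_j|c_j|<\infty$, normed by the infimum of $\sum_j|c_j|$. For a locally integrable $g$, let $g_B$ be its mean over $B$, and put
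\[
\omega(g,B)=\frac1{|B|}\int_B|g-g_B|,\qquad g^\#(x)=\sup_{B\ni x}\omega(g,B),\qquad \mathcal{M}g(x)=\sup_{B\ni x}|g|_B.
\]
Then $\|g\|_{BMO}=\sup_B\omega(g,B)$. The Hardy--Littlewood and Fefferman--Stein inequalities state that
\begin{equation}\label{maximal}
\|\mathcal{M}g\|_p\lesssim\|g\|_p\lesssim\|g^\#\|_p,\qquad g\in L^p(G),\quad 1<p<\infty.
\end{equation}
They hold because $G$ is a space of homogeneous type of infinite measure; see \cite[Theorems 2.2 and 2.3(ii), and (2.4)]{DK}.

We also need the following case of Stein's interpolation theorem \cite{St}. Simple functions are understood to be integrable.

\begin{theorem}\label{Stein}
Let $S_z$, $0\leq\operatorname{Re}z\leq1$, be linear operators on $L^2(G)$. Suppose that, for all simple $f$ and $g$, the function $z\mapsto\int_G(S_zf)g$ is bounded and continuous on this strip and holomorphic inside it, and that
\[
\|S_{it}f\|_2\leq C\|f\|_2,\qquad \|S_{1+it}f\|_\infty\leq C\|f\|_\infty,\qquad t\in\mathbb{R}.
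\]
Then $\|S_\theta f\|_p\leq C\|f\|_p$ for simple $f$, where $2<p<\infty$ and $\theta=1-2/p$.
\end{theorem}

\subsection{Rockland operators and Sobolev norms}
Fix a positive Rockland operator $\RR$, that is, a positive left-invariant hypoelliptic differential operator which is homogeneous of some degree $\nu>0$. It is essentially self-adjoint, and the Sobolev norms are
\[
\|f\|_{L^2_s}=\|(1+\RR)^{s/\nu}f\|_2.
\]
Its heat kernel is a Schwartz function (\cite[Theorem 4.25]{FoS}, \cite[Theorem 4.2.7]{FR}). More precisely, there is $H\in\mathscr{S}(G)$ such that
\begin{equation}\label{heat}
e^{-t^\nu\RR}f=f*H_t,\qquad f\in L^2(G),\quad t>0.
\end{equation}

\subsection{Symbols and quantization}
A symbol is a field of operators $\sigma(x,\pi)$, indexed by $x\in G$ and by $\pi$ in the unitary dual $\widehat{G}$. For each $x$ it is the group Fourier transform of a distribution $k_x\in\mathscr{S}'(G)$, called its right-convolution kernel. For $f\in\mathscr{S}(G)$ one has \cite[Theorem 5.1.39]{FR}
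\begin{equation}\label{quantization}
\Op(\sigma)f(x)=\int_{\widehat{G}}\operatorname{Tr}\big(\pi(x)\sigma(x,\pi)\widehat{f}(\pi)\big)\,d\pi=\int_Gf(xz^{-1})k_x(z)\,dz,
\end{equation}
the last integral being a distributional pairing. Only this last expression will be used. The difference operator $\Delta^\alpha$ is defined by letting $\Delta^\alpha\sigma$ be the symbol with kernel $z^\alpha k_x(z)$. Other bases of the homogeneous polynomials, such as the one in \cite{FR}, lead to the same symbol classes.

\section{Estimates for pseudo-differential operators}\label{Estimates}

From now on $0\leq\delta\leq\rho\leq1$ and $\delta\neq1$.

\subsection{The global H\"ormander classes}
Let $X_1,\dots,X_n$ be the left-invariant vector fields corresponding to our coordinates. The class $S^m_{\rho,\delta}(G\times\widehat{G})$ is defined by the finiteness of the seminorms
\[
\operatorname*{ess\,sup}_{(x,\pi)\in G\times\widehat{G}}\big\|\pi(1+\RR)^{\frac{\rho[\alpha]-\delta[\beta]-m-s}{\nu}}\,[X_x^\beta\Delta^\alpha\sigma(x,\pi)]\,\pi(1+\RR)^{\frac{s}{\nu}}\big\|_{\mathrm{op}},
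\]
where $\alpha,\beta\in\mathbb{N}_0^n$ and $s\in\mathbb{R}$. We write $\Psi^m$ for the corresponding space of operators, with these seminorms. It is immediate from the definition that the classes increase with $m$, and that $\Delta^\alpha$ maps $S^m_{\rho,\delta}$ continuously into $S^{m-\rho[\alpha]}_{\rho,\delta}$.

The following are Theorems 5.2.15, 5.5.3 and 5.5.12, Proposition 5.3.4, and Theorem 5.7.1 of \cite{FR}.

\begin{theorem}[Fischer--Ruzhansky]\label{Calculus}
Let $m,m'\in\mathbb{R}$.
\begin{itemize}
\item[(i)] Operators in $\Psi^m$ act continuously on $\mathscr{S}(G)$. Composition is continuous from $\Psi^m\times\Psi^{m'}$ to $\Psi^{m+m'}$, and the formal adjoint $A\mapsto A^*$ is continuous from $\Psi^m$ to itself.
\item[(ii)] If $\varphi\in C^\infty([0,\infty))$ and $|\varphi^{(j)}(\lambda)|\leq C_j(1+\lambda)^{m/\nu-j}$ for all $j\geq0$, then $\varphi(\RR)\in\Psi^m$. Each of its seminorms is bounded in terms of finitely many $C_j$.
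\item[(iii)] Every $A\in\Psi^0$ is bounded on $L^2(G)$, with norm at most a continuous seminorm of $A$.
\end{itemize}
\end{theorem}

By (i), the formula $(Af,\phi)=(f,A^*\phi)$ extends $A\in\Psi^m$ to a weakly continuous operator on $\mathscr{S}'(G)$. All our estimates refer to this one extension. Writing $A=[A(1+\RR)^{s/\nu}](1+\RR)^{-s/\nu}$, we obtain from (i)--(iii) that
\begin{equation}\label{L2}
\|Af\|_2\lesssim\|f\|_{L^2_{-s}},\qquad A\in\Psi^{-s},\quad s\geq0,\quad f\in L^2(G),
\end{equation}
uniformly for $A$ in a bounded subset of $\Psi^{-s}$.

\subsection{$H^1$-$L^1$ and $L^\infty$-$BMO$ boundedness}
For $r>0$ and an integer $M\geq1$, let $\mathscr{A}_M(r)$ be the space of those $b\in L^2(G)$ which vanish outside $B(e,r)$ and satisfy
\[
\int_Gx^\beta b(x)\,dx=0\qquad\text{whenever }[\beta]<M.
\]
We start with two elementary lemmas on these functions.

\begin{lemma}\label{Taylor}
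Let $h\in\mathscr{S}(G)$ and $0\leq s<M+Q/2$. For all $r,t>0$ and $b\in\mathscr{A}_M(r)$,
\begin{align}
\|b*h_t\|_2&\lesssim\min(1,r/t)^{M+Q/2}\,\|b\|_2,\label{conv}\\
\|b\|_{L^2_{-s}}&\lesssim\min(1,r)^s\,\|b\|_2.\label{neg}
\end{align}
\end{lemma}

\begin{proof}
For $t\leq r$, \eqref{conv} is Young's inequality. For $t>r$, a dilation reduces it to the case $t=1$, $r<1$. The map $y\mapsto h(y^{-1}\cdot)$ is smooth from $\mathbb{R}^n$ to $L^2(G)$. Since all weights are at least $1$, the ordinary Taylor formula provides $F_\beta\in L^2(G)$ with
\[
\Big\|h(y^{-1}\cdot)-\sum_{[\beta]<M}y^\beta F_\beta\Big\|_2\lesssim|y|^M,\qquad |y|\leq1.
\]
Integration against $b(y)$ removes the polynomial, so $\|b*h\|_2\lesssim r^M\|b\|_1\lesssim r^{M+Q/2}\|b\|_2$.

As $\|b\|_{L^2_{-s}}\leq\|b\|_2$, for \eqref{neg} it suffices to obtain the factor $r^s$ when $s>0$. By the spectral theorem and \eqref{heat},
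\[
(1+\RR)^{-s/\nu}b=\frac{\nu}{\Gamma(s/\nu)}\int_0^\infty t^se^{-t^\nu}\,b*H_t\,\frac{dt}{t}.
\]
Now apply \eqref{conv} and use $\int_0^\infty t^{s-1}\min(1,r/t)^{M+Q/2}\,dt=Cr^s$.
\end{proof}

The next lemma is the known fact that atoms may be assumed to have many vanishing moments; see \cite{TW} and \cite[Chapter 3]{FoS}.

\begin{lemma}\label{Moments}
Let $M\geq1$. Every $a\in\mathscr{A}_1(r)$ is the sum in $L^2(G)$ of functions $b_j\in\mathscr{A}_M(r_j)$, $j\geq1$, such that $\sum_jr_j^{Q/2}\|b_j\|_2\lesssim r^{Q/2}\|a\|_2$.
\end{lemma}

\begin{proof}
Monomials are linearly independent on $B(e,1)$, so there is $\phi\in C_c^\infty(B(e,1))$ with $\int\phi=1$ and $\int z^\alpha\phi(z)\,dz=0$ for $0<[\alpha]<M$. Put $u_0=a$ and $u_j=a*\phi_{2^jr}$ for $j\geq1$. Then $u_j$ vanishes outside $B(e,r_j)$, where $r_j=\kappa2^{j+1}r$. By \eqref{binomial}, for $j\geq1$ and $[\gamma]<M$,
\[
\int x^\gamma u_j(x)\,dx=\iint(yz)^\gamma a(y)\phi_{2^jr}(z)\,dz\,dy=\int y^\gamma a(y)\,dy.
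\]
Moreover $\|u_j\|_2\lesssim2^{-j(1+Q/2)}\|a\|_2$, by \eqref{conv} with $M=1$. Hence the functions $b_j=u_{j-1}-u_j$ have the required properties.
\end{proof}

We come to the main step.

\begin{lemma}\label{Key}
Let $A=\Op(\sigma)\in\Psi^{-m}$, where $m=Q(1-\rho)/2$. Then
\[
\|Ab\|_1\lesssim r^{Q/2}\|b\|_2,\qquad b\in\mathscr{A}_{N+1}(r),\quad r>0,
\]
uniformly for $A$ in a bounded subset of $\Psi^{-m}$.
\end{lemma}

\begin{proof}
Let $A_\alpha=\Op(\Delta^\alpha\sigma)\in\Psi^{-m-\rho[\alpha]}$. Multiply \eqref{quantization} by $x^\gamma$, and expand $x^\gamma$ by \eqref{binomial} with $y=xz^{-1}$. This gives
\begin{equation}\label{identity}
q_\gamma Af=\sum_{[\alpha]+[\beta]=[\gamma]}c^\gamma_{\alpha\beta}\,A_\alpha(q_\beta f)
\end{equation}
for $f\in\mathscr{S}(G)$, and by continuity for $f\in\mathscr{S}'(G)$.

Put $\varepsilon=\min(1,r)$ and $R=\max(r,r^\rho)$. Thus $(\varepsilon,R)=(r,r^\rho)$ if $r\leq1$, and $(\varepsilon,R)=(1,r)$ if $r\geq1$. In both cases
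\[
\varepsilon^\rho\leq R,\qquad r\leq R,\qquad \varepsilon^mR^{Q/2}=r^{Q/2}.
\]
If $[\alpha]+[\beta]=[\gamma]\leq N$, then $q_\beta b\in\mathscr{A}_{[\alpha]+1}(r)$ and $m+\rho[\alpha]\leq[\alpha]+Q/2$. So \eqref{L2} and \eqref{neg} apply, and they give
\[
\|A_\alpha(q_\beta b)\|_2\lesssim\|q_\beta b\|_{L^2_{-m-\rho[\alpha]}}\lesssim\varepsilon^{m+\rho[\alpha]}r^{[\beta]}\|b\|_2\leq\varepsilon^mR^{[\gamma]}\|b\|_2.
\]
By \eqref{identity}, $\|q_\gamma Ab\|_2\lesssim\varepsilon^mR^{[\gamma]}\|b\|_2$. We use this for $\gamma=0$ and for $[\gamma]=N$. The Cauchy--Schwarz inequality and \eqref{weights} then yield
\[
\|Ab\|_1\lesssim R^{Q/2}\big\|(1+|\cdot|/R)^NAb\big\|_2\lesssim R^{Q/2}\varepsilon^m\|b\|_2=r^{Q/2}\|b\|_2.\qedhere
\]
\end{proof}

\begin{remark}
Besides the identity \eqref{identity}, this proof uses only the finitely many bounds $\|A_\alpha f\|_2\lesssim\|f\|_{L^2_{-m-\rho[\alpha]}}$ with $[\alpha]\leq N$. The parameter $\delta$ and the regularity of $\sigma$ in $x$ enter only through them.
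\end{remark}

The two endpoint assertions of Theorem \ref{Main}(a) now follow.

\begin{theorem}\label{Endpoint}
Every $A\in\Psi^{-Q(1-\rho)/2}$ is bounded from $H^1(G)$ to $L^1(G)$ and from $L^\infty(G)$ to $BMO(G)$. The bounds are uniform on bounded subsets of $\Psi^{-Q(1-\rho)/2}$.
\end{theorem}

\begin{proof}
We claim that, for every ball $B$ and every $a\in L^2(G)$ with integral zero which vanishes outside $B$,
\begin{equation}\label{atom}
\|Aa\|_1\lesssim|B|^{1/2}\|a\|_2.
\end{equation}
If $B$ is centred at $e$, write $a=\sum_jb_j$ as in Lemma \ref{Moments} with $M=N+1$. Then $Aa=\sum_jAb_j$ in $L^2(G)$, and Lemma \ref{Key} gives \eqref{atom}. If the centre is $x_0$, note that by \eqref{quantization}
\[
(Aa)(x_0\,\cdot)=\Op(\sigma^{x_0})[a(x_0\,\cdot)],\qquad\text{where }\sigma^{x_0}(x,\pi)=\sigma(x_0x,\pi).
\]
The $X_j$ are left-invariant, so $\sigma^{x_0}$ has the same seminorms as $\sigma$. This proves the claim.

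In particular, $\|Aa\|_1\lesssim1$ for all atoms $a$. An atomic series $f=\sum_jc_ja_j$ converges in $L^1(G)$, so $Af=\sum_jc_jAa_j$ in $\mathscr{S}'(G)$. Therefore $\|Af\|_1\lesssim\|f\|_{H^1}$.

Next, let $f\in L^\infty(G)$ and let $B$ be a ball. For $\phi\in C_c^\infty(B)$ with $\int\phi=0$, the estimate \eqref{atom} for $A^*$ gives
\[
|(Af,\phi)|\leq\|f\|_\infty\|A^*\phi\|_1\lesssim\|f\|_\infty|B|^{1/2}\|\phi\|_2.
\]
By the Riesz representation theorem there is $g\in L^2(B)$ with $\|g\|_2\lesssim|B|^{1/2}\|f\|_\infty$ such that $Af-g$ annihilates all these $\phi$. This means that $Af-g$ is constant on $B$. Hence $Af$ is locally integrable, and
\[
\omega(Af,B)=\omega(g,B)\leq2|B|^{-1/2}\|g\|_2\lesssim\|f\|_\infty.
\]
The uniformity follows from Lemma \ref{Key} and the continuity of $A\mapsto A^*$.
\end{proof}

\subsection{$L^p$-boundedness}
It remains to interpolate, which we do as in \cite{FS}.

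\begin{theorem}\label{Lp}
If $1<p<\infty$, then every $A\in\Psi^{-m_p}$ is bounded on $L^p(G)$.
\end{theorem}

\begin{proof}
The case $p=2$ is Theorem \ref{Calculus}(iii). Since $A^*\in\Psi^{-m_p}$ and conjugate exponents have the same $m_p$, we may assume that $p>2$. Put $\mu=Q(1-\rho)/2$ and $\theta=1-2/p$, so that $m_p=\theta\mu$. Define
\[
T=A(1+\RR)^{m_p/\nu}\in\Psi^0,\qquad T_z=e^{z^2}\,T(1+\RR)^{-z\mu/\nu},\qquad 0\leq\operatorname{Re}z\leq1.
\]
Then $T_\theta=e^{\theta^2}A$. As $T$ is bounded on $L^2(G)$, the spectral theorem shows that the $T_z$ are uniformly bounded on $L^2(G)$, strongly continuous on the strip and holomorphic inside it. The functions $\lambda\mapsto e^{(1+it)^2}(1+\lambda)^{-(1+it)\mu/\nu}$ satisfy the hypothesis of Theorem \ref{Calculus}(ii) with $m=-\mu$, uniformly in $t\in\mathbb{R}$, because $e^{-t^2}$ absorbs all powers of $t$. So the operators $T_{1+it}$ form a bounded subset of $\Psi^{-\mu}$. By Theorem \ref{Endpoint} they are uniformly bounded from $L^\infty(G)$ to $BMO(G)$.

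We now linearise the sharp function. Given balls $B_1,\dots,B_J$, atoms $a_j$ for $B_j$, and disjoint measurable sets $E_j\subset B_j$, put
\[
Ug=\sum_{j=1}^J\mathbf{1}_{E_j}\int_Gg\,a_j.
\]
Then $|Ug|\leq\mathcal{M}g$ and $|Ug|\leq\|g\|_{BMO}$. By \eqref{maximal}, Theorem \ref{Stein} applies to $S_z=UT_z$, and gives
\begin{equation}\label{linear}
\|UAf\|_p\leq C\|f\|_p
\end{equation}
for simple $f$, with $C$ independent of $U$. Since $UA$ is continuous from $L^2(G)$ to $L^p(G)$, approximation in $L^2\cap L^p$ extends \eqref{linear} to $f\in\mathscr{S}(G)$.

Fix $f\in\mathscr{S}(G)$ and let $g=Af\in\mathscr{S}(G)$. Enumerate the balls with rational centres and radii as $B_1,B_2,\dots$. Since $\omega(g,B)$ depends continuously on the centre and the radius of $B$, the functions
\[
g_J=\max_{j\leq J}\,\omega(g,B_j)\mathbf{1}_{B_j}
\]
increase to $g^\#$. Choose measurable $v_j$ with $|v_j|\leq1$ and $v_j\,(g-g_{B_j})=|g-g_{B_j}|$. Then
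\[
a_j=\frac{v_j-(v_j)_{B_j}}{2|B_j|}\,\mathbf{1}_{B_j}
\]
is an atom for $B_j$, and $2\int g\,a_j=\omega(g,B_j)$. Let $E_j$ be the set of points of $B_j$ at which $j$ is the first index attaining the maximum in $g_J$. For these choices $g_J=2Ug$. By \eqref{maximal}, monotone convergence and \eqref{linear},
\[
\|Af\|_p\lesssim\|g^\#\|_p=\lim_{J\to\infty}\|g_J\|_p\leq2C\|f\|_p.
\]
The theorem follows because $\mathscr{S}(G)$ is dense in $L^p(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (b) follows from Theorem \ref{Lp}, since $\Psi^{-m}\subset\Psi^{-m_p}$ for $m\geq m_p$. In part (a), the two endpoint bounds are Theorem \ref{Endpoint}, and the $L^p$-bounds follow from (b) because $Q(1-\rho)/2\geq m_p$ for every $1<p<\infty$.
\end{proof}

\end{document}
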